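\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.3cm,right=2.3cm,top=3cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\uu}{\boldsymbol{u}}
\newcommand{\UU}{\boldsymbol{U}}
\newcommand{\vv}{\boldsymbol{v}}
\newcommand{\ww}{\boldsymbol{w}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\be}{\boldsymbol{e}}
\newcommand{\zz}{\boldsymbol{z}}
\newcommand{\n}{\boldsymbol{n}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\Ls}{\mathbf{L}^2_\sigma}
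\newcommand{\Hs}{\mathbf{H}^1_{0,\sigma}}
\newcommand{\Hm}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\uloc}{\mathrm{uloc}}

\begin{document}

\title[A structure theorem for the NSCH model with unmatched densities]{A Leray structure theorem for the Navier-Stokes-Cahn-Hilliard model with unmatched densities and variable mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study arbitrary global weak solutions of the Abels-Garcke-Gr\"un model in a bounded three-dimensional domain. The mobility is any positive Lipschitz function of the concentration, and the potential is either logarithmic or of double obstacle type. We prove that every weak solution is strong outside a compact set of times of zero $\frac12$-dimensional Hausdorff measure and of box-counting dimension at most $\frac12$. These are the classical bounds for the Navier-Stokes equations, which are a special case of the model. The singular times of the concentration form a set of dimension strictly less than $\frac14$. For the logarithmic potential, the concentration is separated from the pure phases outside a compact $\Hm^{1/4}$-null set of times. We also prove weak-strong uniqueness without any separation assumption. The main tools are an almost-monotonicity formula for time averages of the dissipation, valid for weak solutions, and a commutator estimate for the relative mass flux.
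\end{abstract}

\maketitle

\section{Introduction}

The diffuse interface model of Abels, Garcke and Gr\"un \cite{AGG2012} for two incompressible viscous fluids of different densities reads
\begin{equation}\label{AGG}
\begin{cases}
\partial_t(\rho(\phi)\uu)+\Div\big(\uu\otimes(\rho(\phi)\uu+\J)\big)-\Div(\nu(\phi)D\uu)+\nabla P=\mu\nabla\phi,\\
\Div\uu=0,\\
\partial_t\phi+\uu\cdot\nabla\phi=\Div(m(\phi)\nabla\mu),\\
\mu=-\Delta\phi+\xi-\theta_0\phi,\qquad \xi\in\partial F(\phi).
\end{cases}
\end{equation}
We pose it in $\Omega\times(0,\infty)$, where $\Omega\subset\R^3$ is a bounded domain, with
\begin{equation}\label{bc}
\uu=\mathbf 0,\quad \partial_{\n}\phi=\partial_{\n}\mu=0\quad\text{on }\partial\Omega\times(0,\infty),\qquad (\uu,\phi)|_{t=0}=(\uu_0,\phi_0).
\end{equation}
The unknowns are the velocity $\uu$, the pressure $P$, the concentration $\phi\in[-1,1]$ and the chemical potential $\mu$. The tensor $D\uu$ is the symmetric part of $\nabla\uu$. The density $\rho$ and the viscosity $\nu$ are positive affine functions on $[-1,1]$. The relative flux is $\J=-\rho'm(\phi)\nabla\mu$, where the constant $\rho'$ is the slope of $\rho$. The mobility $m\colon[-1,1]\to(0,\infty)$ is continuous, and we put
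\[
R=\frac{\max m}{\min m}.
\]
Finally, $\theta_0>0$, and for some $\theta\ge0$
\[
F(s)=\frac\theta2\big[(1+s)\log(1+s)+(1-s)\log(1-s)\big]\ \text{ if }|s|\le1,\qquad F(s)=\infty\ \text{ if }|s|>1.
\]
The case $\theta>0$ is the Flory-Huggins potential, for which $\xi=F'(\phi)$. The case $\theta=0$ is the double obstacle potential. The energy is
\[
E(\uu,\phi)=\int_\Omega\frac12\rho(\phi)|\uu|^2\dd x+E_{\rm free}(\phi),\qquad
E_{\rm free}(\phi)=\int_\Omega\frac12|\nabla\phi|^2+F(\phi)-\frac{\theta_0}2\phi^2\dd x .
\]

\begin{definition}\label{def}
Let $\uu_0\in\Ls$ and $\phi_0\in H^1$ with $|\phi_0|\le1$ and mean value $\overline{\phi_0}\in(-1,1)$. A \emph{global weak solution} consists of functions
\begin{gather*}
\uu\in BC_{\rm w}([0,\infty);\Ls)\cap L^2(0,\infty;\Hs),\qquad \mu\in L^2_{\uloc}([0,\infty);H^1),\\
\phi\in BC_{\rm w}([0,\infty);H^1)\cap L^2_{\uloc}([0,\infty);H^2)
\end{gather*}
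with the following properties. The initial values are attained. Equation \eqref{AGG}$_1$ holds against smooth compactly supported solenoidal fields, and \eqref{AGG}$_3$ holds against functions in $H^1$. The relations \eqref{AGG}$_4$ and $\partial_{\n}\phi=0$ hold almost everywhere. For $s=0$ and almost every $s>0$, and all $t\ge s$,
\begin{equation}\label{EI}
E(\uu(t),\phi(t))+\int_s^t\!\!\int_\Omega\nu(\phi)|D\uu|^2+m(\phi)|\nabla\mu|^2\dd x\dd r\le E(\uu(s),\phi(s)).
\end{equation}
\end{definition}

Such solutions were constructed by Abels, Depner and Garcke \cite{ADG} for $\theta>0$; see also \cite[Theorem 1.1]{AGGi}. For $\theta=0$ and $m\equiv1$ we refer to \cite[Theorem 8.3]{AGGi}.

Our starting point is the main theorem of Abels, Garcke and Giorgini \cite[Theorem 1.3]{AGGi}, which concerns $m\equiv1$ and $\theta>0$. It says that $\phi$ is regular for positive times, that $\phi$ is separated from $\pm1$ and $\uu$ is regular after some finite time, and that the solution tends to an equilibrium. The regularity of $\uu$ is deduced there from the separation of $\phi$, through local strong solutions \cite{G2022} and a weak-strong uniqueness theorem for separated solutions. Thus the argument does not reach the velocity before the separation time, and it does not apply to the double obstacle potential; see \cite[Section 8]{AGGi}.

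For variable mobility, the two-dimensional Cahn-Hilliard equation is treated in \cite{BB,CGGG,CGGS}. In three dimensions, Grasselli and Poiatti \cite{GP} showed for $\theta>0$ and continuous $m$ that weak solutions of \eqref{AGG} converge to an equilibrium, by a method that avoids regularity. Garcke, Lv and Wu \cite{GLW} constructed global strong solutions near local minimizers of the energy. They point out the extension of \cite[Theorem 1.3]{AGGi} to non-constant coefficients as an open problem.

For the Navier-Stokes equations, eventual regularity is one part of Leray's structure theorem \cite{Leray}. The singular times form a compact $\Hm^{1/2}$-null set \cite{Scheffer} of box-counting dimension at most $\frac12$ \cite{RS,Kukavica}. We prove that all of this holds for \eqref{AGG}, with the same exponent. On an interval $I$ we consider the properties
\begin{gather}
\begin{gathered}
\phi\in L^\infty(I;W^{2,6}),\qquad \partial_t\phi\in L^2(I;H^1),\qquad \xi\in L^\infty(I;L^6),\\
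\mu\in L^\infty(I;H^1)\cap L^2_{\uloc}(I;W^{2,6}),
\end{gathered}\label{Rphi}\\
\uu\in BC(I;\Hs)\cap L^2(I;\mathbf H^2)\cap H^1(I;\Ls).\label{Ru}
\end{gather}
The solution is \emph{strong} on $I$ if both hold. Let $\Sigma_\phi$ be the set of $t\ge0$ that are not interior points of an interval on which \eqref{Rphi} holds. Let $\Sigma$ be the set of $t\geq 0$ that are not interior points of an interval on which the solution is strong. These sets are closed, and $0\in\Sigma_\phi\subset\Sigma$.

\begin{theorem}[Structure of weak solutions]\label{MAIN}
Let $\Omega\subset\R^3$ be a bounded domain of class $C^2$, let $m$ be positive and Lipschitz continuous on $[-1,1]$, and let $\theta\ge0$. For every global weak solution there is $T<\infty$ such that the following statements hold.
\begin{itemize}
\item[(i)] Regularity of the concentration: \eqref{Rphi} holds on $[T,\infty)$. If $t\in\Sigma_\phi$, then
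\begin{equation}\label{rate-phi}
1+\|\nabla\mu(s)\|_{L^2}^2\ge c\,(t-s)^{-3/4}\quad\text{for a.e. }s\in(0,t).
\end{equation}
If $R<4$, then $\Sigma_\phi=\{0\}$. If $R\ge4$, then
\[
\dim_{\Hm}\Sigma_\phi\le\frac{R-4}{4(R-1)}<\frac14 .
\]
\item[(ii)] Separation property: if $\theta>0$, the set $\Sigma_{\rm sep}=\Sigma_\phi\cup\{t:\|\phi(t)\|_{L^\infty}=1\}$ is compact and $\Hm^{1/4}(\Sigma_{\rm sep})=0$. Moreover, $|\phi|\le1-\delta$ on $\overline\Omega\times[T,\infty)$, where $\delta>0$ depends only on $\Omega,\theta,\theta_0$ and $\overline{\phi_0}$.
\item[(iii)] Regularity of the velocity: the solution is strong on $[T,\infty)$. If $t\in\Sigma$, then
\begin{equation}\label{rate-u}
1+\|\nabla\uu(s)\|_{L^2}^2+\|\nabla\mu(s)\|_{L^2}^2\ge c\,(t-s)^{-1/2}\quad\text{for a.e. }s\in(0,t).
\end{equation}
As $h\to0$, the compact set $\Sigma$ can be covered by $o(h^{-1/2})$ intervals of length $h$. In particular,
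\[
\Hm^{1/2}(\Sigma)=0 .
\]
The components $I_j$ of $(0,\infty)\setminus\Sigma$ satisfy $\sum_j\min\{1,|I_j|\}^{1/2}\le C$.
\item[(iv)] Convergence: $\uu(t)\to\mathbf 0$ in $\Hs$ as $t\to\infty$, and every limit point of $\phi(t)$ is a stationary solution. If $\theta>0$, then $\phi(t)$ converges in $W^{2-\varepsilon,6}$ for every $\varepsilon>0$.
\end{itemize}
The constants $c,C>0$ depend only on $\Omega$, the coefficients of \eqref{AGG}, $\overline{\phi_0}$ and an upper bound for $E(\uu_0,\phi_0)$.
\end{theorem}

The uniqueness part of Leray's theory carries over as well. In \cite{G2022} and \cite[Theorem 4.1]{AGGi} uniqueness is obtained for $m\equiv1$ and separated solutions.

\begin{theorem}[Weak-strong uniqueness]\label{WSU}
Under the assumptions of Theorem \ref{MAIN}, consider two global weak solutions with the same initial data. If one of them is strong on $[0,T_0]$, then their velocities and concentrations coincide on $[0,T_0]$.
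\end{theorem}

\begin{remark}
(a) If $\partial\Omega\in C^3$ and $m\in C^{1,1}$, elliptic regularity for \eqref{AGG}$_3$ adds $\mu\in L^2_{\uloc}(I;H^3)$ to \eqref{Rphi}. Hence the case $R=1$ contains the three-dimensional result of \cite{AGGi}, and (ii) and (iii) strengthen it already in that case. The proofs remain valid in two dimensions, since all the embedding inequalities we use hold there.

(b) Every Navier-Stokes solution satisfying the strong energy inequality is a global weak solution with constant $\phi$. Lowering the exponent $\frac12$ in (iii) would therefore lower it for the Navier-Stokes equations.

(c) We do not prove that $\Sigma_{\rm sep}=\{0\}$ for $m\equiv1$, which is the instantaneous separation problem in three dimensions. Merely continuous mobilities are not covered.
\end{remark}

Two points in the proof deserve comment. First, for variable $m$ we have no uniqueness theorem with which to transfer estimates from an approximation to a given weak solution. We therefore argue on the weak solution itself. The model is the fact that the slope decreases along a convex gradient flow in a Hilbert space \cite{Brezis}. Here the metric moves with the solution, but an averaged form of this monotonicity survives (Lemma \ref{lem:key}). Second, at Leray's time scale the term $(\J\cdot\nabla)\uu$ is too large to be treated as a force. We treat it as transport, in the spirit of Hoff's material derivative estimates \cite{Hoff}. The resulting pressure and boundary terms are exactly critical (Proposition \ref{prop:u}).

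Section \ref{sec:CH} deals with the Cahn-Hilliard equation and proves (i). Sections \ref{sec:sep}, \ref{sec:u} and \ref{sec:conv} prove (ii), (iii) and (iv). Section \ref{sec:uni} proves Theorem \ref{WSU}.

\medskip
\textbf{Notation.} Function spaces are over $\Omega$. We write $\|\cdot\|_q$ for the $L^q$ norm, $\|\cdot\|=\|\cdot\|_2$, and $(\cdot,\cdot)$ for the $L^2$ product. The spaces $\Ls$ and $\Hs$ are the closures of the smooth compactly supported solenoidal fields in $\mathbf L^2$ and $\mathbf H^1$. The Leray projection $\mathbb P$ is bounded on $\mathbf H^1$. The Stokes operator $A=-\mathbb P\Delta$ has domain $D(A)=\mathbf H^2\cap\Hs$. The symbol $BC_{\rm w}$ stands for bounded and weakly continuous functions. The subscript $\uloc$ means that the norms on subintervals of length at most one are uniformly bounded. We abbreviate $m(\phi),\rho(\phi),\nu(\phi)$ to $m,\rho,\nu$. Unless stated otherwise, constants have the dependence described in Theorem \ref{MAIN}, and $a\lesssim b$ means $a\le Cb$. Besides the usual Sobolev inequalities, we use the Gagliardo-Nirenberg inequalities
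\begin{equation}\label{GN}
\begin{aligned}
\|\nabla g\|_\infty&\lesssim\|g\|_\infty^{1/3}\|g\|_{W^{2,6}}^{2/3},&\qquad \|g\|_\infty&\lesssim\|g\|_6^{3/4}\|g\|_{W^{2,6}}^{1/4},\\
\|g\|_6&\lesssim\|g\|^{1/2}\|g\|_{W^{1,6}}^{1/2},& \|g\|_\infty&\lesssim\|g\|^{1/4}\|g\|_{W^{1,6}}^{3/4}.
\end{aligned}
\end{equation}

\section{On the convective Cahn-Hilliard equation with variable mobility}\label{sec:CH}

We fix a global weak solution and set
\[
Y(t)=\int_\Omega m(\phi(t))|\nabla\mu(t)|^2\dd x,\qquad Z=1+Y .
\]
The mean value of $\phi$ is conserved. By \eqref{EI} and Korn's inequality,
\begin{equation}\label{basic}
\sup_{t\ge0}\big(\|\uu(t)\|+\|\nabla\phi(t)\|\big)+\int_0^\infty Y+\|\nabla\uu\|^2\dd t\le C .
\end{equation}
We have $\partial_t\phi\in L^2(0,\infty;(H^1)')$. The chain rule for convex functionals \cite[Lemme 3.3]{Brezis}, applied in the mean-free part of $(H^1)'$, gives
\begin{equation}\label{free}
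E_{\rm free}(\phi(t))+\int_s^tY\dd r=E_{\rm free}(\phi(s))-\int_s^t(\uu\cdot\nabla\phi,\mu)\dd r\qquad\text{for all }0\le s\le t .
\end{equation}

Call $s$ a \emph{good time} if $\phi(s)\in H^2$, $\partial_{\n}\phi(s)=0$, $\mu(s)\in H^1$ and \eqref{AGG}$_4$ holds at time $s$. Almost every time is good. The standard estimates for \eqref{AGG}$_4$ (see \cite[Lemma 2]{A2009}, \cite[Proposition 3.3]{A2011} and \cite[Section 2]{AGGi}) and \eqref{GN} give, at good times,
\begin{equation}\label{ell}
\|\mu\|_{H^1}+\|\phi\|_{W^{2,6}}+\|\xi\|_6\le C(1+\|\nabla\mu\|),\qquad \|\nabla\phi\|_\infty\lesssim Z^{1/3}.
\end{equation}
The first constant depends only on $\Omega,\theta,\theta_0,\overline{\phi_0}$. Since $\xi\nabla\phi=\nabla F(\phi)$ and $\partial_{\n}\phi=0$,
\begin{equation}\label{cap}
(\mu\nabla\phi,\vv)=(\nabla\phi\otimes\nabla\phi,\nabla\vv)\qquad\text{for all }\vv\in\mathbf H^1\cap\Ls .
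\end{equation}
The force $\ff=\mathbb P(\mu\nabla\phi)$ satisfies $\|\ff\|_{H^1}\lesssim\|\mu\|_{H^1}\|\phi\|_{W^{2,6}}\lesssim Z$. Use \eqref{cap} at two good times $r,s$ with $\vv=\ff(r)-\ff(s)$ and subtract. This gives
\begin{equation}\label{fdiff}
\|\ff(r)-\ff(s)\|\lesssim\|\nabla(\phi(r)-\phi(s))\|^{1/2}\big(Z(r)+Z(s)\big)^{2/3}.
\end{equation}

The next lemma is the basis of the paper. What matters in \eqref{almost} is that the leading constant equals one.

\begin{lemma}\label{lem:key}
There are $h_0\in(0,1]$ and $C,C_1>0$ such that, for every good time $s$ and $0<h\le h_0$,
\begin{gather}
\frac1h\int_s^{s+h}Y\dd r\le(R+Ch)Y(s)+C,\qquad \|\nabla(\phi(s+h)-\phi(s))\|^2\le ChZ(s),\label{crude}\\
\frac1h\int_s^{s+h}Z\dd r\le Z(s)+C_1h^{1/4}Z(s)^{4/3}.\label{almost}
\end{gather}
\end{lemma}

\begin{proof}
A subscript $s$ denotes evaluation at time $s$. Put $t=s+h$ and $\psi=\phi-\phi_s$. By convexity of $F$,
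\[
E_{\rm free}(\phi(t))-E_{\rm free}(\phi_s)\ge(\mu_s,\psi(t))+\tfrac12\|\nabla\psi(t)\|^2-\tfrac{\theta_0}2\|\psi(t)\|^2 .
\]
For $\zeta\in H^1$, equation \eqref{AGG}$_3$ gives
\[
(\zeta,\psi(t))=-\int_s^t(m\nabla\mu,\nabla\zeta)+(\uu\cdot\nabla\phi,\zeta)\dd r=-\int_s^t(m\nabla\mu-\phi\uu,\nabla\zeta)\dd r .
\]
The choice $\zeta=\psi(t)$ shows that $\theta_0\|\psi(t)\|^2\le\frac12\|\nabla\psi(t)\|^2+Ch\int_s^tZ\dd r$. We combine these three relations with \eqref{free} and the identity
\[
2Y-2(m\nabla\mu,\nabla\zeta)=Y+\|\sqrt m\,\nabla(\mu-\zeta)\|^2-\|\sqrt m\,\nabla\zeta\|^2 .
\]
The result is that, for every $\zeta\in H^1$,
\begin{equation}\label{K}
\begin{split}
\tfrac12\|\nabla\psi(t)\|^2&+\int_s^tY+\|\sqrt m\,\nabla(\mu-\zeta)\|^2\dd r\\
&\le\int_s^t\|\sqrt m\,\nabla\zeta\|^2+2(\uu\cdot\nabla\phi,\zeta-\mu)+ChZ\dd r+2(\zeta-\mu_s,\psi(t)).
\end{split}
\end{equation}
The convective term can be written in two ways:
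\begin{equation}\label{drift}
(\uu\cdot\nabla\phi,\zeta-\mu)=(\phi\uu,\nabla(\mu-\zeta))=(\uu,\ff_s-\ff)+(\uu\cdot\nabla\phi_s,\zeta-\mu_s)-(\psi\uu,\nabla\zeta).
\end{equation}

Take first $\zeta=\mu_s$. The first form in \eqref{drift} and Young's inequality give
\[
\tfrac12\|\nabla\psi(t)\|^2+\int_s^tY\dd r\le hRY_s+Ch+Ch\int_s^tZ\dd r .
\]
For small $h_0$ this implies $\int_s^tZ\dd r\lesssim hZ_s$, and then \eqref{crude}.

Let $\eta=h^{1/4}Z_s^{1/3}$. If $\eta\ge1$, then \eqref{almost} follows from \eqref{crude}. Suppose that $\eta<1$ and put $\ell=(h\eta)^{1/4}$, so that $\ell Z_s^{1/3}\le\eta$. Let $B$ be the Neumann realization of $-\Div(m_s\nabla\,\cdot)$ in $L^2$, and choose $\zeta=(1+\ell^2B)^{-1}\mu_s$. By the spectral theorem,
\[
\|\sqrt{m_s}\,\nabla\zeta\|^2\le Y_s,\qquad \|B\zeta\|\le\ell^{-1}Y_s^{1/2},\qquad \mu_s-\zeta=\ell^2B\zeta .
\]
Since $\|\nabla m_s\|_\infty\lesssim Z_s^{1/3}\le\ell^{-1}$, we get $\|\nabla\zeta\|_{H^1}\lesssim\|\Delta\zeta\|\lesssim\ell^{-1}Z_s^{1/2}$. Hence $\|\nabla\zeta\|_3\lesssim\ell^{-1/2}Z_s^{1/2}$. By \eqref{crude}, on $(s,t)$,
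\begin{align*}
\int_\Omega|m-m_s||\nabla\zeta|^2\dd x+|(\psi\uu,\nabla\zeta)|&\lesssim\|\psi\|_6\big(\|\nabla\zeta\|+\|\uu\|\big)\|\nabla\zeta\|_3\lesssim h^{1/2}\ell^{-1/2}Z_s^{3/2}=\eta^{11/8}Z_s,\\
|(\uu\cdot\nabla\phi_s,\zeta-\mu_s)|&\lesssim Z_s^{1/3}\ell Z_s^{1/2}\le\eta Z_s .
\end{align*}
By \eqref{fdiff}, \eqref{crude} and Jensen's inequality,
\[
\int_s^t|(\uu,\ff_s-\ff)|+hZ\dd r\lesssim h(hZ_s)^{1/4}Z_s^{2/3}+h^2Z_s\lesssim h\eta Z_s .
\]
Finally,
\[
2|(\zeta-\mu_s,\psi(t))|=2\ell^2|(m_s\nabla\zeta,\nabla\psi(t))|\le\tfrac12\|\nabla\psi(t)\|^2+Ch\eta Z_s .
\]
Thus \eqref{K}, with the second form in \eqref{drift}, yields $\int_s^tY\dd r\le hY_s+Ch\eta Z_s$. This is \eqref{almost}.
\end{proof}

\begin{proposition}\label{prop:Z}
There is $c_0\in(0,h_0]$ with the following property. If $s$ is a good time and $Z(s)\le\Lambda$, then $Z\le C\Lambda$ almost everywhere on $(s,s+c_0\Lambda^{-4/3})$.
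\end{proposition}

\begin{proof}
Let $t$ be a Lebesgue point of $Z$ in this interval. For $0<h\le t-s$ put $g(h)=h^{-1}\int_{t-h}^tZ\dd r\ge1$. Then $hg'(h)=Z(t-h)-g(h)$ for almost every $h$. Where the right-hand side is negative, \eqref{almost} at time $t-h$ bounds it from below by $-C_1h^{1/4}g(h)^{4/3}$. Hence $g'\ge-C_1h^{-3/4}g^{4/3}$ almost everywhere. In other words,
\[
h\longmapsto g(h)^{-1/3}-\tfrac43C_1h^{1/4}\quad\text{is non-increasing.}
\]
By \eqref{crude}, $g(t-s)\le C_0\Lambda$ for some constant $C_0$. Letting $h\to0$, we obtain
\[
Z(t)^{-1/3}\ge\big(C_0^{-1/3}-\tfrac43C_1c_0^{1/4}\big)\Lambda^{-1/3}.
\]
It remains to choose $c_0$ small.
\end{proof}

Next we show that a bound on $Z$ implies \eqref{Rphi}. We use difference quotients in a dual norm weighted by the mobility, as in \cite{BB,CGGG}. The treatment of the convection is a discrete version of the one in \cite[Theorem 2.4]{AGGi}.

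\begin{proposition}\label{prop:X}
Suppose that $Z\le\Lambda$ almost everywhere on an interval $I$. Then \eqref{Rphi} holds on $I$, and
\begin{equation}\label{phit}
\int_I\|\nabla\partial_t\phi\|^2\dd t\lesssim\Lambda+\Lambda^{4/3}\min\{1,\Lambda|I|\}.
\end{equation}
Almost everywhere on $I$ we have
\begin{equation}\label{X}
\|\nabla\mu\|_{W^{1,6}}+\Lambda^{1/3}\|\nabla\mu\|_6\lesssim X:=\|\nabla\partial_t\phi\|+\Lambda^{1/3}\|\nabla\uu\|+\Lambda^{3/2}.
\end{equation}
If $I$ is bounded, then $Y$ agrees almost everywhere with a function of bounded variation on $I$.
\end{proposition}

\begin{proof}
By exhaustion we may assume that $I=(\alpha,\beta)$ is bounded. By \eqref{ell} and weak continuity, $\phi$ is bounded in $W^{2,6}$ on $\overline I$, and it is continuous with values in $C^1(\overline\Omega)$. For $t\in(\alpha,\beta-h)$ write
\[
\partial^hg=\frac{g(t+h)-g(t)}h,\qquad[g]=\frac1h\int_t^{t+h}g\dd r,\qquad v=\partial^h\phi,\qquad a=[m].
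\]
Define the mean-free function $\zeta(t)\in H^1$ by
\begin{equation}\label{zeta}
(a\nabla\zeta,\nabla\chi)=([m\nabla\mu],\nabla\chi)=-(v+[\uu\cdot\nabla\phi],\chi)\qquad\text{for all }\chi\in H^1 .
\end{equation}
For fixed $h$ it is Lipschitz in time. The function $N_h=(a\nabla\zeta,\nabla\zeta)$ satisfies $N_h\lesssim\Lambda$ and
\[
\tfrac12N_h'=(\partial^h(m\nabla\mu),\nabla\zeta)-\tfrac12(\partial_ta\,\nabla\zeta,\nabla\zeta).
\]
We use \eqref{zeta} with $\chi=\partial^h\mu$. Since $\partial F$ is monotone, $(v,\partial^h\mu)\ge\|\nabla v\|^2-\theta_0\|v\|^2$. Therefore
\begin{equation}\label{N}
\tfrac12N_h'+\|\nabla v\|^2\le\theta_0\|v\|^2+(\bg,\nabla\zeta)-([\uu\cdot\nabla\phi],\partial^h\mu),
\end{equation}
where
\[
\bg=\frac{m(\phi(t+h))-a}h\nabla\mu(t+h)+\frac{a-m(\phi(t))}h\nabla\mu(t)-\frac12\partial^hm\,\nabla\zeta .
\]
To estimate the right-hand side, introduce
\begin{gather*}
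W^2=\frac1{h^3}\int_t^{t+h}\big(\|\nabla(\phi(r)-\phi(t))\|+\|\nabla(\phi(t+h)-\phi(r))\|\big)^2\dd r,\\
e^2=Y(t)+Y(t+h)+[Y+\|\uu\|^2]\lesssim\Lambda .
\end{gather*}
Then $\|\nabla v\|\le W$, $\|\nabla\zeta\|\lesssim e$ and $\|\bg\|_{3/2}\lesssim eW$. Equation \eqref{zeta} gives $\|v\|^2\lesssim eW$ and
\[
\|\nabla\zeta\|_{H^1}\lesssim\|v\|+\|[\uu\cdot\nabla\phi]\|+\|\nabla a\|_\infty\|\nabla\zeta\|\lesssim(eW)^{1/2}+\Lambda^{1/3}e .
\]
Interpolating $\|\nabla\zeta\|_3$, we find
\[
\theta_0\|v\|^2+|(\bg,\nabla\zeta)|\le C\big(eW+e^{7/4}W^{5/4}+\Lambda^{1/6}e^2W\big)\le\tfrac1{32}W^2+C\Lambda^{4/3}e^2 .
\]
For $r\in(t,t+h)$ and $t'\in\{t,t+h\}$, identity \eqref{cap} gives
\[
(\uu(r)\cdot\nabla\phi(r),\mu(t'))=\big(\nabla\phi(t')\otimes\nabla\phi(t'),\nabla\uu(r)\big)-\big((\phi(r)-\phi(t'))\uu(r),\nabla\mu(t')\big).
\]
Subtracting the two cases and averaging over $r$, we get
\[
|([\uu\cdot\nabla\phi],\partial^h\mu)|\le C\Lambda^{1/2}W[\|\nabla\uu\|^2]^{1/2}\le\tfrac1{32}W^2+C\Lambda[\|\nabla\uu\|^2].
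\]
So \eqref{N} becomes
\begin{equation}\label{N2}
\tfrac12N_h'+\|\nabla v\|^2\le\tfrac1{16}W^2+C\Lambda^{4/3}e^2+C\Lambda[\|\nabla\uu\|^2].
\end{equation}

Let $M$ be the right-hand side of \eqref{phit}, and let
\[
\gamma(h)=\sup_{0<\sigma\le h}\int_\alpha^{\beta-\sigma}\|\nabla(\phi(t+\sigma)-\phi(t))\|^2\dd t<\infty .
\]
Then $h^2\int_\alpha^{\beta-h}W^2\dd t\le4\gamma(h)$. Integrating \eqref{N2} and using \eqref{basic}, we obtain
\[
\int_\alpha^{\beta-h}\|\nabla(\phi(t+h)-\phi(t))\|^2\dd t\le\tfrac14\gamma(h)+CMh^2 .
\]
The right-hand side is non-decreasing in $h$, so it also bounds $\gamma(h)$. Hence $\gamma(h)\lesssim Mh^2$, which proves \eqref{phit}.

Now \eqref{N2} bounds the positive part of $N_h'$ in $L^1$, uniformly in $h$. As $N_h$ is bounded, so is its total variation. At Lebesgue points of $m\nabla\mu\in L^\infty(I;\mathbf L^2)$, \eqref{zeta} shows that $\nabla\zeta\to\nabla\mu$ in $\mathbf L^2$ and $N_h\to Y$ as $h\to0$. Thus $Y$ has bounded variation.

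Finally, $m(\phi(t))$ is Lipschitz, so for almost every $t$ we have $\mu\in H^2$, $\partial_{\n}\mu=0$ and
\[
m\Delta\mu=\partial_t\phi+\uu\cdot\nabla\phi-\nabla m\cdot\nabla\mu\in L^6 .
\]
Therefore $\|\nabla\mu\|_{W^{1,6}}\lesssim X+\Lambda^{1/3}\|\nabla\mu\|_6$. By \eqref{GN}, the last term is at most $\varepsilon\|\nabla\mu\|_{W^{1,6}}+C_\varepsilon\Lambda^{7/6}$. This proves \eqref{X}, and with \eqref{ell} also \eqref{Rphi}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN} - (i) Regularity of the concentration]
Since $Y\in L^1(0,\infty)$, for all large $t$ the interval $(t-c_0/3,t)$ contains a good time with $Z\le2$. By Proposition \ref{prop:Z}, $Z\le C$ on some half-line $[T,\infty)$. Proposition \ref{prop:X} gives \eqref{Rphi} there.

If $t\in\Sigma_\phi$, the same two propositions force $t-s\ge c_0Z(s)^{-4/3}$ for every good $s<t$. This is \eqref{rate-phi}. In particular,
\begin{equation}\label{conc}
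\int_{t-h}^tZ\dd s\ge ch^{1/4}\qquad\text{for }t\in\Sigma_\phi,\ 0<h\le t .
\end{equation}

To pass below the exponent $\frac14$, we use a one-sided version of the reverse H\"older inequality for $A_1$ weights (cf.\ \cite{BSW}). Fix $\kappa>R$. By \eqref{crude}, there are $k\ge1$ and $h_\kappa>0$ such that $z=Y+k$ satisfies
\[
\frac1h\int_s^{s+h}z\dd r\le\kappa z(s)\qquad\text{for all good $s$ and }h\le h_\kappa .
\]
Let $\alpha$ be a good time and $\beta=\alpha+h_\kappa$. For $s\in[\alpha,\beta)$ let $z^*(s)$ be the supremum of the means of $z$ over the intervals $(s,t)$ with $t\le\beta$. Then $z\le z^*\le\kappa z$ almost everywhere.

Let $\lambda\ge\kappa z(\alpha)$, so that $z^*(\alpha)\le\lambda$. By the rising sun lemma, $\{z^*>\lambda\}$ is a disjoint union of intervals on each of which $z$ has mean $\lambda$. Hence $\int_{\{z^*>\lambda\}}z^*\dd s\le\kappa\lambda|\{z^*>\lambda\}|$. The function $G(\lambda)=\int_\alpha^\beta(z^*-\lambda)_+\dd s$ therefore satisfies
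\[
G(\lambda)\le(\kappa-1)\lambda|\{z^*>\lambda\}|=-(\kappa-1)\lambda G'(\lambda)
\]
for almost every such $\lambda$. It follows that $G(\lambda)=O(\lambda^{-1/(\kappa-1)})$ as $\lambda\to\infty$.

Suppose that $(\alpha,\beta)$ contains $n$ disjoint intervals $(t_i-h,t_i)$ with $t_i\in\Sigma_\phi$. With $\lambda=\frac c2h^{-3/4}$, inequality \eqref{conc} gives $\frac c2nh^{1/4}\le G(\lambda)$. Thus
\[
n=O\big(h^{-\frac{\kappa-4}{4(\kappa-1)}}\big)\qquad\text{as }h\to0 .
\]
If $R<4$, we take $\kappa<4$ and find that $\Sigma_\phi\cap(\alpha,\beta)=\emptyset$. Otherwise we apply the bound to a maximal $h$-separated subset of $\Sigma_\phi\cap(\alpha+h,\beta)$. It shows that $\Sigma_\phi\cap(\alpha,\beta)$ has box-counting dimension at most $\frac{\kappa-4}{4(\kappa-1)}$. Countably many intervals $(\alpha,\beta)$ cover $(0,\infty)$, and we conclude by letting $\kappa\searrow R$.
\end{proof}

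\section{Large time behaviour and the separation property}\label{sec:sep}

On any interval on which \eqref{Rphi} holds, \eqref{GN} gives
\begin{equation}\label{holder}
\|\nabla(\phi(t)-\phi(s))\|\le C_I|t-s|^{1/2},\qquad\|\phi(t)-\phi(s)\|_\infty\le C_I|t-s|^{3/8}.
\end{equation}
By a \emph{stationary solution} we mean a function $\phi'\in W^{2,6}$ with mean $\overline{\phi_0}$ and $\partial_{\n}\phi'=0$ that solves \eqref{AGG}$_4$ with a constant chemical potential.

\begin{lemma}\label{lem:omega}
Every sequence $t_n\to\infty$ has a subsequence along which $\phi(t_n)$ converges in $C^1(\overline\Omega)$ to a stationary solution.
\end{lemma}

\begin{proof}
Since $Y\in L^1(0,\infty)$, there are good times $s_n$ with $s_n-t_n\to0$ and $Y(s_n)\to0$. By \eqref{ell}, along a subsequence, $\phi(s_n)\rightharpoonup\phi'$ in $W^{2,6}$, $\xi(s_n)\rightharpoonup\xi'$ in $L^6$, and $\mu(s_n)$ tends to a constant in $H^1$. Maximal monotonicity gives $\xi'\in\partial F(\phi')$, so $\phi'$ is stationary. By part (i), \eqref{holder} and the compact embedding of $W^{2,6}$ in $C^1(\overline\Omega)$, $\phi(t_n)$ has the same limit.
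\end{proof}

Let now $\theta>0$. At a good time with $\mu\in L^\infty$, choose $k\in(0,1)$ such that $F'(k)=\|\mu\|_\infty+\theta_0$. Testing \eqref{AGG}$_4$ with $(\phi-k)_+$ and $(-\phi-k)_+$ gives $|\phi|\le k$. Since $F'=\theta\operatorname{artanh}$, we obtain
\begin{equation}\label{max}
1-\|\phi\|_\infty\ge\exp\big(-\tfrac2\theta(\|\mu\|_\infty+\theta_0)\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{MAIN} - (ii) Separation property]
By \eqref{ell} and \eqref{max}, all stationary solutions satisfy $|\phi'|\le1-2\delta$, with $\delta$ as in the statement. Lemma \ref{lem:omega} then gives $|\phi|\le1-\delta$ for large times. The function $t\mapsto\|\phi(t)\|_\infty$ is continuous outside $\Sigma_\phi$. Hence $\Sigma_{\rm sep}$ is compact.

We know that $\Hm^{1/4}(\Sigma_\phi)=0$. It therefore suffices to prove that $\|\phi(t)\|_\infty<1$ for $\Hm^{1/4}$-almost every $t$ in a bounded open interval $I$ on which $Z$ is bounded. Constants may now depend on $I$. By Proposition \ref{prop:X}, the variation $|Y'|$ is a finite measure on $I$.

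Take $\zeta=\mu(s)$ in \eqref{K} and use the second form in \eqref{drift}. By \eqref{holder} and \eqref{fdiff}, on $(s,t)$ we have
\[
\|m-m(\phi(s))\|_\infty+\|\phi-\phi(s)\|_\infty+\|\ff-\ff(s)\|\lesssim(t-s)^{1/4}.
\]
So, for almost every $s\in I$ and all $t\in I$ with $t>s$,
\begin{equation}\label{mucont}
\frac1{t-s}\int_s^t\|\nabla(\mu(r)-\mu(s))\|^2\dd r\lesssim|Y'|((s,t))+(t-s)^{1/4}.
\end{equation}
By the standard density theorems (see \cite[Theorem 6.9]{Mattila} and \cite[Section 2.4.3]{EG}), $\Hm^{1/4}$-almost every $t\in I$ satisfies
\begin{equation}\label{dens}
|Y'|((t-h,t))=O(h^{1/4}),\qquad\int_{t-h}^t\|\mu\|_{W^{2,6}}^2\dd s=o(h^{1/4})\qquad\text{as }h\to0 .
\end{equation}
Fix such a $t$ and put $h_k=2^{-k}$. For large $k$ choose good times $s_k\in(t-2h_k,t-h_k)$ for which \eqref{mucont} holds and
\[
\|\mu(s_k)\|_{W^{2,6}}=o(h_k^{-3/8}).
\]
Compare both $\mu(s_k)$ and $\mu(s_{k+1})$ with the time average of $\mu$ over $(t-h_{k+1},t)$. By \eqref{mucont} and \eqref{dens}, the difference $d_k=\mu(s_{k+1})-\mu(s_k)$ satisfies $\|\nabla d_k\|=O(h_k^{1/8})$. Then \eqref{GN} gives
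\[
\|d_k-\overline{d_k}\|_\infty\lesssim\|\nabla d_k\|^{3/4}\|d_k\|_{W^{2,6}}^{1/4}=O(h_k^{3/32})\,o(h_k^{-3/32})=o(1).
\]
The means $\overline{\mu(s_k)}$ are bounded, so $\|\mu(s_k)\|_\infty=o(k)$. By \eqref{max} and \eqref{holder},
\[
1-\|\phi(t)\|_\infty\ge e^{-o(k)}-C2^{-3k/8}.
\]
The right-hand side is positive for large $k$.
\end{proof}

\section{Regularity of the velocity}\label{sec:u}

In this section $\phi$ and $\mu$ are regarded as given coefficients of the momentum equation. No separation is needed. We absorb $\nabla(\mu\phi)$ in the pressure, so that the force is $-\phi\nabla\mu$. Equation \eqref{AGG}$_3$ implies
\begin{equation}\label{mass}
\partial_t\rho+\Div(\rho\uu+\J)=0 .
\end{equation}
A good time $s$ is called \emph{admissible} if $\uu(s)\in\Hs$ and
\begin{equation}\label{kin}
\tfrac12\|\sqrt\rho\,\uu\|^2\Big|_s^t+\int_s^t\|\sqrt\nu\,D\uu\|^2\dd r\le-\int_s^t(\phi\nabla\mu,\uu)\dd r\qquad\text{for all }t\ge s .
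\end{equation}
By \eqref{EI} and \eqref{free}, inequality \eqref{kin} holds for $s=0$, and almost every time is admissible. On an interval on which the solution is strong, testing with $\uu$ and using \eqref{mass} gives equality in \eqref{kin}. So if \eqref{kin} holds from $s$ and the solution is strong on $[s,s']$, then \eqref{kin} holds from $s'$ too.

We write $S\vv=-\Div(\nu(\phi)D\vv)$ and recall that
\begin{equation}\label{trace}
\|\nabla\vv\|_3+\|\nabla\vv\|_{L^2(\partial\Omega)}\lesssim\|\nabla\vv\|^{1/2}\|A\vv\|^{1/2}\qquad\text{for }\vv\in D(A).
\end{equation}
The following estimate is essentially contained in \cite{GMT}. We need its dependence on $\phi$.

\begin{lemma}\label{lem:stokes}
At a good time with $Z\lesssim\Lambda$, every $\vv\in D(A)$ satisfies
\[
(S\vv,A\vv)\ge c\|A\vv\|^2-C\Lambda^{4/3}\|\nabla\vv\|^2 .
\]
\end{lemma}

\begin{proof}
Write $-\Delta\vv+\nabla p=A\vv$ with $\overline p=0$. For $\ww\in\mathbf H^1_0$,
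\[
(\nabla p,\ww)=(\nabla\vv,\nabla(\mathbb P\ww-\ww))-\int_{\partial\Omega}\partial_{\n}\vv\cdot\mathbb P\ww\dd\sigma .
\]
Hence $\|p\|\lesssim\|\nabla p\|_{H^{-1}}\lesssim\|\nabla\vv\|^{1/2}\|A\vv\|^{1/2}$. Since $(\nabla(\nu p),A\vv)=0$,
\[
(S\vv,A\vv)=\tfrac12(\nu A\vv,A\vv)+\tfrac12(p\nabla\nu,A\vv)-(D\vv\,\nabla\nu,A\vv).
\]
The claim follows from $\|\nabla\nu\|_\infty\lesssim\Lambda^{1/3}$ and Young's inequality.
\end{proof}

\begin{proposition}\label{prop:u}
There is $c_1\in(0,c_0]$ with the following property. If $s$ is admissible and $Z(s)+\|\nabla\uu(s)\|^2\le\Lambda$, then the solution is strong on $I=[s,s+c_1\Lambda^{-2}]$, and $Z+\|\nabla\uu\|^2\lesssim\Lambda$ almost everywhere on $I$.
\end{proposition}

\begin{proof}
By Propositions \ref{prop:Z} and \ref{prop:X}, we have $Z\lesssim\Lambda$ on $I$, and \eqref{Rphi} and \eqref{X} hold there. Moreover,
\begin{equation}\label{Xint}
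\int_IX^2\dd t\lesssim\Lambda,\qquad\int_IX^{4/3}\dd t\lesssim|I|^{1/3}\Lambda^{2/3}=c_1^{1/3},
\end{equation}
with constants independent of $c_1$.

\emph{Step 1: regularity for a short time.} In this step constants may depend on $\Lambda$. Let $s'\in I$ be such that $\uu(s')\in\Hs$ and \eqref{kin} holds from $s'$. Consider the problem
\begin{equation}\label{U}
\rho\partial_t\UU+S\UU+\nabla\Pi=-\bg,\qquad\bg=((\rho\UU+\J)\cdot\nabla)\UU+\phi\nabla\mu,\qquad\UU(s')=\uu(s'),
\end{equation}
for $\UU(t)\in\Hs$. We use the Galerkin scheme based on the eigenfunctions of $A$, and put $y=\frac12\|\sqrt\nu\,D\UU\|^2$. Testing with $\partial_t\UU$ and with $A\UU$, and using Lemma \ref{lem:stokes}, we get
\[
y'+c\|\partial_t\UU\|^2\lesssim\|\bg\|^2+X\|\nabla\UU\|\|A\UU\|,\qquad\|A\UU\|^2\lesssim\|\partial_t\UU\|^2+\|\bg\|^2+y .
\]
Since $\|\J\|_\infty\lesssim X$, we have $\|\bg\|^2\lesssim y^{3/2}\|A\UU\|+X^2y+1$. Hence
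\[
y'+c\big(\|\partial_t\UU\|^2+\|A\UU\|^2\big)\lesssim y^3+X^2y+1 .
\]
Gronwall's lemma and compactness give a solution $\UU$ of \eqref{U} in the class \eqref{Ru} on $[s',s'+\tau]\cap I$. The time $\tau>0$ depends on $s'$ only through an upper bound for $\|\nabla\uu(s')\|$.

By density, $\UU$ can be used as a test function in \eqref{AGG}$_1$, and $\frac12|\UU|^2$ in \eqref{mass}. With $\dot\UU=\rho\partial_t\UU+((\rho\uu+\J)\cdot\nabla)\UU$, this gives
\[
(\rho\uu,\UU)\Big|_{s'}^t=\int_{s'}^t(\dot\UU,\uu)-(\nu D\uu,D\UU)-(\phi\nabla\mu,\UU)\dd r,\qquad
\tfrac12\|\sqrt\rho\,\UU\|^2\Big|_{s'}^t=\int_{s'}^t(\dot\UU,\UU)\dd r .
\]
We combine these identities with \eqref{kin} and \eqref{U}. For $\ww=\uu-\UU$ we obtain
\[
\tfrac12\|\sqrt\rho\,\ww(t)\|^2+\int_{s'}^t\|\sqrt\nu\,D\ww\|^2\dd r\le-\int_{s'}^t(\rho(\ww\cdot\nabla)\UU,\ww)\dd r\lesssim\int_{s'}^t\|\nabla\UU\|_3\|\ww\|\|\nabla\ww\|\dd r .
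\]
The inequalities of Korn and Gronwall give $\uu=\UU$.

\emph{Step 2: an estimate on Leray's time scale.} Constants are again independent of $\Lambda$. Suppose that the solution is strong on $[s,s']\subset I$. We claim that $y=\frac12\|\sqrt\nu\,D\uu\|^2$ satisfies
\begin{equation}\label{leray}
y'+c\|A\uu\|^2\lesssim y^3+X^{4/3}y+Y .
\end{equation}
The gain over Step 1 is that $X^2$ is replaced by $X^{4/3}$.

The field $\bb=\J/\rho$ is tangent to $\partial\Omega$. By \eqref{X} and \eqref{GN},
\[
\|\bb\|_{W^{1,6}}+\|\nu\bb\|_{W^{1,6}}\lesssim X,\qquad\|\bb\|_\infty\lesssim\Lambda^{1/8}X^{3/4}.
\]
Let $Q$ be the projection onto $\Ls$ that is orthogonal for the product $(\rho\,\cdot,\cdot)$. Write
\[
\ww=Q(\rho^{-1}S\uu),\qquad Q((\bb\cdot\nabla)\uu)=(\bb\cdot\nabla)\uu-\zz,\qquad\zz=\rho^{-1}\nabla\pi .
\]
Then $(S\uu,\vv)=(\rho\ww,\vv)$ for all $\vv\in\Ls$. Lemma \ref{lem:stokes} therefore gives
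\begin{equation}\label{Au}
\|A\uu\|^2\lesssim\|\ww\|^2+\Lambda^{4/3}y\lesssim\|\ww\|^2+X^{4/3}y .
\end{equation}
Divide \eqref{U}, with $\UU=\uu$, by $\rho$, apply $Q$, and multiply by $S\uu$. The result is
\begin{equation}\label{yprime}
\begin{split}
y'+\|\sqrt\rho\,\ww\|^2={}&-\big(\ww,\rho(\uu\cdot\nabla)\uu+\phi\nabla\mu\big)\\
&+\tfrac12\int_\Omega\partial_t\nu\,|D\uu|^2\dd x-(S\uu,(\bb\cdot\nabla)\uu)+(S\uu,\zz).
\end{split}
\end{equation}
The first term on the right is at most $\frac12\|\sqrt\rho\,\ww\|^2+C(y^{3/2}\|A\uu\|+Y)$.

Since $\bb$ is tangential and $\uu$ vanishes on the boundary, $(\bb\cdot\nabla)\uu\in\mathbf H^1_0$. Two integrations by parts give
\[
(S\uu,(\bb\cdot\nabla)\uu)=\int_\Omega\nu\sum_{i,j,k}(D\uu)_{ij}\,\partial_jb_k\,\partial_ku_i-\tfrac12\Div(\nu\bb)|D\uu|^2\dd x .
\]
Thus the second and third terms on the right of \eqref{yprime} are bounded by $CX\|\nabla\uu\|\|\nabla\uu\|_3$.

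For the last term, $\Div\uu=0$ implies that
\[
\Delta\pi=\rho\sum_{i,k}\partial_ib_k\,\partial_ku_i+\nabla\rho\cdot\zz\quad\text{in }\Omega,\qquad\partial_{\n}\pi=0\quad\text{on }\partial\Omega .
\]
By the definition of $Q$, we have $\|\zz\|\lesssim\|\bb\|_\infty\|\nabla\uu\|$. Also $\|\nabla\rho\|_6\lesssim\|\nabla\phi\|^{1/3}\|\nabla\phi\|_\infty^{2/3}\lesssim\Lambda^{2/9}$. The $W^{2,3/2}$ estimate for the Neumann Laplacian yields
\[
\|\zz\|_{W^{1,3/2}}\lesssim\|\nabla\bb\|_6\|\nabla\uu\|+\|\nabla\rho\|_6\|\zz\|\lesssim\big(X+\Lambda^{25/72}X^{3/4}\big)\|\nabla\uu\|\lesssim X\|\nabla\uu\|,
\]
because $X^{1/4}\ge\Lambda^{3/8}$. The trace operator maps $W^{1,3/2}(\Omega)$ into $L^2(\partial\Omega)$. Integrating by parts, we get
\[
|(S\uu,\zz)|\lesssim\big(\|\nabla\uu\|_3+\|\nabla\uu\|_{L^2(\partial\Omega)}\big)X\|\nabla\uu\| .
\]
By \eqref{trace}, the last three terms in \eqref{yprime} are bounded by
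\[
CX\|\nabla\uu\|^{3/2}\|A\uu\|^{1/2}\le\varepsilon\|A\uu\|^2+C_\varepsilon X^{4/3}y .
\]
Together with \eqref{Au}, this proves \eqref{leray}.

\emph{Step 3: continuation.} We have $y(s)\le C_2\Lambda$ for a constant $C_2\ge1$. As long as $y\le3C_2\Lambda$, we have $y^2\lesssim X^{4/3}$, and \eqref{leray} and \eqref{Xint} give
\[
y\le(C_2+Cc_1)\Lambda\exp(Cc_1^{1/3}).
\]
Fix $c_1$ so small that the right-hand side is at most $2C_2\Lambda$. By continuity, $y\le2C_2\Lambda$ on every interval $[s,s']\subset I$ on which the solution is strong. Step 1 can therefore be repeated with a fixed $\tau$ until $I$ is exhausted.
\end{proof}

\begin{proof}[Proof of Theorem \ref{MAIN} - (iii) Regularity of the velocity]
Put $\mathcal D=Y+\|\nabla\uu\|^2\in L^1(0,\infty)$. For all large $t$, the interval $(t-c_1/8,t)$ contains an admissible time with $\mathcal D\le1$. We enlarge $T$ accordingly. By Proposition \ref{prop:u}, the solution is strong on bounded subintervals of $[T,\infty)$, and $\mathcal D\le C$ there. Thus \eqref{leray} holds on $[T,\infty)$ with a fixed $\Lambda$ and with $X\in L^2_{\uloc}([T,\infty))$. The uniform Gronwall lemma gives
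\begin{equation}\label{sum}
\sup_{[n+1,n+2]}y\lesssim\int_n^{n+2}\mathcal D\dd t\qquad\text{for all integers }n\ge T .
\end{equation}
The right-hand side is summable, so $X^2y\in L^1(T,\infty)$. Then \eqref{leray} gives $A\uu\in L^2(T,\infty;\mathbf L^2)$. The equation gives $\|\partial_t\uu\|^2\lesssim\|A\uu\|^2+X^2y+Y$. Hence \eqref{Ru} holds on $[T,\infty)$, and $\Sigma$ is compact.

Let $t\in\Sigma$. Proposition \ref{prop:u} forces $t-s\ge c_1(1+\mathcal D(s))^{-2}$ for every admissible $s<t$, which is \eqref{rate-u}. If $t-s\le c_1/4$, it follows that $\mathcal D(s)\ge1$ and $2\mathcal D(s)\ge c_1^{1/2}(t-s)^{-1/2}$. Therefore
\begin{equation}\label{conc2}
\int_{t-h}^t\mathcal D\dd s\ge(c_1h)^{1/2}\qquad\text{for }t\in\Sigma,\ 0<h\le\min\{t,c_1/4\}.
\end{equation}
Applying this at the right endpoint of each bounded component $I_j$, we obtain $\sum_j\min\{1,|I_j|\}^{1/2}\le C$.

Finally, let $h\le c_1/4$ and let $t_1,\dots,t_n$ be a maximal $h$-separated subset of $\Sigma\cap[h,\infty)$. The intervals $(t_i-h,t_i)$ are disjoint. If $O_h$ is their union, then $n(c_1h)^{1/2}\le\int_{O_h}\mathcal D\dd s$ by \eqref{conc2}. This first gives $|O_h|=nh\lesssim h^{1/2}$. By absolute continuity of the integral, it then gives $n=o(h^{-1/2})$. The set $\Sigma$ is covered by $2n+1$ closed intervals of length $h$, which completes the proof.
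\end{proof}

\section{Convergence to equilibrium}\label{sec:conv}

With (i)--(iii) available, we can follow the \L ojasiewicz-Simon argument of \cite{AW} and \cite[Section 6]{AGGi}. For $\theta>0$, convergence in weaker norms is already known from \cite{GP}.

\begin{proof}[Proof of Theorem \ref{MAIN} - (iv) Convergence]
By \eqref{sum}, $\uu(t)\to\mathbf 0$ in $\Hs$. By Lemma \ref{lem:omega}, $\phi(t)$ approaches its set of limit points $\omega$. This set is compact in $C^1(\overline\Omega)$ and consists of stationary solutions. On $[T,\infty)$ equality holds in \eqref{EI}. Hence $E(t)=E(\uu(t),\phi(t))$ decreases to a limit $E_\infty$, and $E_{\rm free}=E_\infty$ on $\omega$.

Let $\theta>0$. We use the \L ojasiewicz-Simon inequality of \cite{AW} (see \cite[Proposition 6.1]{AGGi}) in the following form. For each $\phi'\in\omega$ there are $\vartheta\in(0,\frac12]$ and $C'>0$ such that
\[
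|E_{\rm free}(\varphi)-E_{\rm free}(\phi')|^{1-\vartheta}\le C'\|\mu_\varphi-\overline{\mu_\varphi}\|,\qquad\mu_\varphi=-\Delta\varphi+F'(\varphi)-\theta_0\varphi .
\]
Here $\varphi\in H^2$ is any function close to $\phi'$ in $H^1$, with the same mean, $\partial_{\n}\varphi=0$ and $|\varphi|\le1-\delta$. By (ii) and the compactness of $\omega$, there are $\vartheta$ and $C'$ such that $(E(t)-E_\infty)^{1-\vartheta}\le C'\mathcal D(t)^{1/2}$ for almost all large $t$.

If $E$ reaches $E_\infty$ in finite time, the solution is constant from then on. Otherwise $-E'\ge c\mathcal D$ gives
\[
-\ddt(E-E_\infty)^\vartheta\ge c'\mathcal D^{1/2}
\]
for large times, with $c'>0$. Hence $\|\partial_t\phi\|_{(H^1)'}\lesssim\mathcal D^{1/2}$ is integrable near infinity, and $\phi(t)$ converges in $(H^1)'$. The bound in $W^{2,6}$ upgrades this to convergence in $W^{2-\varepsilon,6}$.
\end{proof}

\section{Weak-strong uniqueness without separation}\label{sec:uni}

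We compare two solutions in dual norms, as is done in \cite{GMT} for matched densities. The additional difficulty is that the difference of the fluxes $\J$ is not controlled. We show that it is a time derivative up to harmless terms, and we include its primitive in the momentum.

\begin{proof}[Proof of Theorem \ref{WSU}]
Let $(\tilde\uu,\tilde\phi,\tilde\mu)$ be strong on $[0,T_0]$, and let $(\uu,\phi,\mu)$ be the other solution. Let $s\le T_0$ be maximal such that $(\uu,\phi)=(\tilde\uu,\tilde\phi)$ on $[0,s]$, and suppose that $s<T_0$. By \eqref{AGG}$_3$, $\nabla\mu=\nabla\tilde\mu$ on $(0,s)$, so \eqref{kin} holds from $s$. Redefine $\mu(s)$ as a weak $H^1$ limit of $\tilde\mu(s_n)$ along good times $s_n\searrow s$. Then $s$ is admissible. By Proposition \ref{prop:u}, both solutions are strong on some interval $[s,s']$ with $s'>s$. We show that they agree on it, which is a contradiction. Constants may depend on the norms of both solutions on $[s,s']$.

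Put $\ww=\uu-\tilde\uu$, $\psi=\phi-\tilde\phi$ and $\Theta=\|\ww\|+\|\nabla\psi\|$. The coefficients $m,\rho,\nu$ are evaluated at $\phi$, and $\tilde m,\tilde\rho,\tilde\nu$ at $\tilde\phi$. By interpolation,
\[
\beta=1+\|\partial_t\phi\|+\|\nabla\tilde\mu\|_6+\|\uu\|_\infty+\|\tilde\uu\|_\infty\in L^4(s,s').
\]

\emph{The concentration.} Let $\zeta$ be the mean-free solution of the Neumann problem $-\Div(m\nabla\zeta)=\psi$, and set $\K=m\nabla\zeta$. Elliptic regularity and \eqref{GN} give
\begin{equation}\label{Kinf}
\|\K\|_{W^{1,6}}\lesssim\Theta,\qquad\|\K\|_\infty\lesssim\|\K\|^{1/4}\Theta^{3/4}.
\end{equation}
Difference quotients show that $\zeta\in H^1(s,s';H^1)$. For all $\chi\in H^1$ we have
\begin{equation}\label{Kt}
(\partial_t\K,\nabla\chi)=(\partial_t\psi,\chi)=-(m\nabla(\mu-\tilde\mu)+\bg,\nabla\chi),\qquad\bg=(m-\tilde m)\nabla\tilde\mu-\phi\ww-\psi\tilde\uu .
\end{equation}
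Each term of $\bg$, and also $\partial_tm\,\nabla\zeta$, is bounded in $\mathbf L^2$ by $C\beta\Theta$. Take $\chi=\zeta$, and use the monotonicity of $\partial F$ and $\|\psi\|^2\le\|\K\|\Theta$. We obtain
\begin{equation}\label{uni1}
\tfrac12\ddt\|\sqrt m\,\nabla\zeta\|^2+\|\nabla\psi\|^2\lesssim\beta\Theta\|\K\| .
\end{equation}
The choice $\chi=\partial_t\zeta+\mu-\tilde\mu$ in \eqref{Kt} gives $\|\nabla\chi\|\lesssim\beta\Theta$. Consequently,
\begin{equation}\label{Jdiff}
\J-\tilde\J=\rho'\partial_t\K+\be,\qquad\|\be\|\lesssim\beta\Theta .
\end{equation}

\emph{The momentum.} Define
\[
\zz=\rho\uu-\tilde\rho\tilde\uu+\rho'\Div(\tilde\uu\otimes\K)=\rho\ww+\rho'(\K\cdot\nabla)\tilde\uu ,
\]
where we used $\Div\K=-\psi$. Subtract the two momentum equations and use \eqref{cap} and \eqref{Jdiff}. In the dual of $\Hs$ we find $\partial_t\zz+S\ww=\Div\mathbf G$, with
\begin{align*}
\mathbf G={}&\rho'\partial_t\tilde\uu\otimes\K-\tilde\uu\otimes\be-\ww\otimes\J-(\rho\uu\otimes\uu-\tilde\rho\tilde\uu\otimes\tilde\uu)\\
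&+(\nu-\tilde\nu)D\tilde\uu-(\nabla\phi\otimes\nabla\phi-\nabla\tilde\phi\otimes\nabla\tilde\phi).
\end{align*}
By \eqref{Kinf} and \eqref{Jdiff}, we have $\|\zz\|\lesssim\Theta$ and $\|\mathbf G\|\lesssim\gamma\Theta$, where
\[
\gamma=\beta^2+\|\partial_t\tilde\uu\|+\|\J\|_\infty+\|\nabla\tilde\uu\|_3+\|\partial_t\phi\|_6\in L^2(s,s').
\]
Let $\vv\in\Hs$ solve $(\nu D\vv,D\boldsymbol\chi)=(\zz,\boldsymbol\chi)$ for all $\boldsymbol\chi\in\Hs$. Lemma \ref{lem:stokes}, applied to Galerkin approximations, gives $\|A\vv\|\lesssim\|\zz\|\lesssim\Theta$. Difference quotients give $\vv\in H^1(s,s';\Hs)$ and
\[
\tfrac12\ddt\|\sqrt\nu\,D\vv\|^2+(\zz,\ww)=-(\mathbf G,\nabla\vv)-\tfrac12\int_\Omega\partial_t\nu\,|D\vv|^2\dd x\lesssim\gamma\Theta\|\nabla\vv\| .
\]
By \eqref{Kinf}, $(\zz,\ww)\ge c\|\ww\|^2-C\Theta^{7/4}\|\K\|^{1/4}$.

We add \eqref{uni1}. The quantity $\mathcal E=\|\sqrt m\,\nabla\zeta\|^2+\|\sqrt\nu\,D\vv\|^2$ satisfies
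\[
\mathcal E'+c\Theta^2\lesssim\gamma\Theta\mathcal E^{1/2}+\Theta^{7/4}\mathcal E^{1/8},
\]
and so $\mathcal E'\lesssim\gamma^2\mathcal E$ by Young's inequality. Since $\mathcal E(s)=0$, Gronwall's lemma gives $\mathcal E=0$ on $[s,s']$. Hence $\K=\zz=\mathbf 0$, which means that $\psi=0$ and $\ww=\mathbf 0$.
\end{proof}

\end{document}
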